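\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thrm]{Definition}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\Aut{{\rm Aut}}
\def\ACG{{\rm ACG}}
\def\Small{{\rm Small}}
\def\la{\langle}
\def\ra{\rangle}

\title{A Short Proof That Almost All Circulant Graphs\\ Have Dihedral Automorphism Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bhoumik, Dobson and Morris proved that almost every circulant graph of order $n$ has no automorphisms besides its $2n$ rotations and reflections. We give a one-page, self-contained proof, whose only algebraic ingredient is the identity $(x+y)^p=x^p+y^p$ in characteristic $p$. A further elementary argument shows that the proportion of exceptions is asymptotic to $2^{-\lfloor n/8\rfloor}$ when $4$ divides $n$, and is at most $2^{-n/6+o(n)}$ otherwise. This sharpens their estimate.
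\end{abstract}

\section{Introduction}

Every Cayley graph of an abelian group admits the translations and the inversion map as automorphisms. Babai and Godsil \cite[Remark 4.2]{BG} conjectured that these almost always generate the full automorphism group, and proved this for groups of order congruent to $3$ modulo $4$ \cite[Theorem 5.3]{BG}. Dobson \cite{D} treated groups of odd prime-power order. The conjecture for cyclic groups of arbitrary order is the main theorem of Bhoumik, Dobson and Morris \cite[Theorem 3.1]{BDM}. Their proof rests on the structure theory of Schur rings over cyclic groups, due to Leung and Man and to Evdokimov and Ponomarenko, in the form given by Li \cite{Li}. It bounds the proportion of exceptions by $O(n2^{-n/8})$.

Other routes to this theorem have since been found. Dobson, Spiga and Verret \cite{DSV} settled the conjecture for all abelian groups, using results on primitive groups that depend on the classification of finite simple groups. Fox, Sauermann and Wei \cite[Corollary 2.4]{FSW} obtained it for a wide range of edge densities, from a stronger probabilistic theorem about isomorphisms between large induced subgraphs. Verbitsky and Zhukovskii \cite[Theorem 2.3]{VZ} showed that, with probability at least $1-n^{-1/2+o(1)}$, a random circulant graph has as many distinct eigenvalues as possible. Walk counts then determine the difference of two vertices up to sign, which also implies the theorem.

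In Section 3 we prove the theorem, for all orders, with no structure theory, eigenvalues or concentration inequalities (Theorem \ref{main}). The idea is to follow a single edge. An automorphism that is not a rotation or reflection sends some pair of vertices with difference $1$ to a pair with difference $k\ne\pm1$. By Schur's multiplier theorem, this one coincidence repeats itself at every unit of $\Z_n$, and a random connection set is very unlikely to allow that. There are fewer than $n$ values of $k$, so a union bound finishes the proof.

The multiplier theorem is classical \cite{Schur}, \cite[Theorem 23.9]{W}, and we include its short proof. The closest earlier work in method is a note of D.~W.~Morris \cite{DWM}. He states it in the graph form used here, applies it to double covers and to edge-transitive graphs of prime order, and asks whether it can simplify other known results on automorphism groups of circulant graphs. Our contribution is to combine it with a union bound over the image of one edge.

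In Section 4, which is not needed for Theorem \ref{main}, we apply the same idea to one element of each order. This recovers the estimate of \cite{BDM}, removes its factor $n$, and shows that the resulting bound is attained when $4\mid n$ (Theorem \ref{sharp}). We do not revisit the further results of \cite{BDM}, which compare the normal and non-normal graphs among the exceptions.

The next section fixes notation and proves the two lemmas that we need.

\section{Preliminaries and tools}

Throughout, $n\ge3$, the group of units of $\Z_n$ is $\Z_n^*$, and $\varphi(n)=|\Z_n^*|$.

\begin{defin}
For $S\subseteq\Z_n\setminus\{0\}$, the {\it circulant digraph} $\Gamma(S)$ has vertex set $\Z_n$ and an arc from $x$ to $y$ whenever $y-x\in S$. It is a {\it circulant graph} if $S=-S$.
\end{defin}

The $2n$ maps $x\mapsto\pm x+c$ form the dihedral group $D_n$. They are automorphisms of every circulant graph of order $n$, and they are the only automorphisms of the $n$-cycle $\Gamma(\{1,-1\})$.

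\begin{lem}[Schur; see also {\cite[Lemma 2.2]{DWM}}]\label{schur}
If $a\in\Z_n^*$, then every automorphism of $\Gamma(S)$ is an automorphism of $\Gamma(aS)$.
\end{lem}

\begin{proof}
Since $a$ is represented by a product of primes not dividing $n$, we may assume that $a$ is such a prime $p$. Regard all matrices as having entries in $\F_p$. If $R$ is the adjacency matrix of $\Gamma(\{1\})$, then that of $\Gamma(S)$ is $A=\sum_{s\in S}R^s$. Powers of $R$ commute, so
$$A^p=\sum_{s\in S}R^{ps}.$$
The elements $ps$ are distinct in $\Z_n$, so this is the adjacency matrix of $\Gamma(pS)$. A permutation is an automorphism of a digraph exactly when its matrix commutes with the adjacency matrix; this can be tested over $\F_p$, as both products have entries $0$ and $1$. Any matrix that commutes with $A$ commutes with $A^p$.
\end{proof}

\begin{cor}\label{spread}
Let $g\in\Aut(\Gamma(S))$ and $x,s\in\Z_n$, and put $k=g(x+s)-g(x)$. Then
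$$as\in S\iff ak\in S\qquad\text{for every }a\in\Z_n^*.$$
\end{cor}

\begin{proof}
As $g$ is an automorphism of $\Gamma(a^{-1}S)$, we have $s\in a^{-1}S$ if and only if $k\in a^{-1}S$.
\end{proof}

A uniformly random circulant graph is obtained by tossing an independent fair coin for each set $\{s,-s\}$ with $s\ne0$, to decide whether that set lies in $S$. We identify each coin with its set. The following is the usual orbit count of this subject (compare \cite{BG,BDM}).

\begin{lem}\label{coins}
Fix a graph on the set of coins in which at least $t$ coins are joined to some other coin. The probability that all joined coins agree is at most $2^{-t/2}$.
\end{lem}

\begin{proof}
The coins in a component of size $m\ge2$ agree with probability $2^{1-m}\le2^{-m/2}$, and different components are independent.
\end{proof}

\section{Circulants with dihedral automorphism group}

As in \cite{BDM}, write $\ACG(n)$ for the set of circulant graphs on $\Z_n$, and $\Small(n)$ for the set of those with automorphism group $D_n$. The proportion of exceptions is
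$$\delta(n)=1-\frac{|\Small(n)|}{|\ACG(n)|}.$$

\begin{thrm}\label{main}
For every $n\ge3$ we have $\delta(n)\le n\,2^{-\varphi(n)/4}$. Consequently
$$\lim_{n\to\infty}\frac{|\Small(n)|}{|\ACG(n)|}=1.$$
\end{thrm}

\begin{proof}
Suppose that the graph $\Gamma(S)$ has an automorphism $g\notin D_n$. Then $g$ does not preserve the $n$-cycle, so $k=g(x+1)-g(x)\notin\{0,1,-1\}$ for some $x$. By Corollary \ref{spread},
\begin{equation}\label{tie}
a\in S\iff ak\in S\qquad\text{for every }a\in\Z_n^*.
\end{equation}
Now fix $k\notin\{0,1,-1\}$ and choose $S$ at random. Condition (\ref{tie}) requires each of the $\varphi(n)/2$ coins $\{a,-a\}$ with $a\in\Z_n^*$ to agree with a different coin, namely $\{ak,-ak\}$. By Lemma \ref{coins}, it has probability at most $2^{-\varphi(n)/4}$. Summing over $k$ gives the bound.

If $p_1<\dots<p_r$ are the primes dividing $n$, then $p_i\ge i+1$ and $r\le\log_2n$. Hence
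$$\varphi(n)=n\prod_{i=1}^r\Big(1-\frac1{p_i}\Big)\ge n\prod_{i=1}^r\frac{i}{i+1}\ge\frac{n}{1+\log_2n},$$
and the bound tends to $0$.
\end{proof}

The same proof applies to digraphs. There is then one coin for each nonzero element, and an automorphism that is not a translation yields (\ref{tie}) for some $k\notin\{0,1\}$. So the proportion of circulant digraphs with more than $n$ automorphisms is at most $n\,2^{-\varphi(n)/2}$.

\section{Circulants with additional automorphisms}

We now estimate $\delta(n)$ more closely. The plan is to show that, apart from a negligible set of graphs, every automorphism agrees with an element of $D_n$ on the subgroup $\la2\ra$. The remaining exceptions can be counted directly.

\begin{defin}
Let $\Gamma\in\ACG(n)$. A subgroup $H\le\Z_n$ is {\it rigid} (for $\Gamma$) if, for each $g\in\Aut(\Gamma)$ and $x\in\Z_n$, there is a sign $\varepsilon\in\{1,-1\}$ such that $g(x+h)=g(x)+\varepsilon h$ for all $h\in H$.
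\end{defin}

The trivial subgroup is always rigid, and $\Z_n$ is rigid exactly when $\Gamma\in\Small(n)$. Related conditions on automorphisms of circulants are studied by J.~Morris in \cite{JM}.

\begin{lem}\label{rigid}
Let $\Gamma=\Gamma(S)\in\ACG(n)$.
\begin{enumerate}
\item If $\la s\ra$ is not rigid, then there is some $k\notin\{0,s,-s\}$ such that $as\in S\iff ak\in S$ for every $a\in\Z_n^*$.
\item If $H$ and $K$ are rigid and $|H||K|>2n$, then $H+K$ is rigid.
\end{enumerate}
\end{lem}

\begin{proof}
(1): Suppose that $g(x+s)-g(x)=\pm s$ for all $g\in\Aut(\Gamma)$ and all $x$. If $2s=0$, then $\la s\ra$ is rigid. If $2s\ne0$, then the signs at $x$ and $x+s$ agree, since $g(x+2s)\ne g(x)$; so again $\la s\ra$ is rigid. Thus some $k=g(x+s)-g(x)$ differs from $\pm s$, and it is nonzero because $s\neq0$. Now apply Corollary \ref{spread}.

(2): As $|H\cap K|\ge|H||K|/n>2$, there is some $c\in H\cap K$ with $2c\ne0$. Given $g$ and $x$, let $\varepsilon$ be the sign for $H$ at $x$. For $h\in H$ we have $g(x+h+c)-g(x+h)=\varepsilon c$, so the sign for $K$ at $x+h$ is also $\varepsilon$. Hence $g(x+h+h')=g(x)+\varepsilon(h+h')$ for all $h\in H$ and $h'\in K$.
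\end{proof}

Let $\tau(n)$ be the number of divisors of $n$. We use the standard estimate $\tau(n)=O(n^{1/3})$ \cite[Theorem 315]{HW}.

\begin{lem}\label{index}
The probability that a random circulant graph of order $n$ has no rigid subgroup of index at most $2$ is at most $2^{-n/6+o(n)}$.
\end{lem}

\begin{proof}
Let $\Gamma(S)$ be such a graph, and let $H$ be a rigid subgroup of largest order, so that $|H|\le n/3$. If $s\notin H$ and $\la s\ra$ is rigid, then $H+\la s\ra$ is not rigid, and Lemma \ref{rigid}(2) gives $|\la s\ra|^2\le|H||\la s\ra|\le2n$. At most $\tau(n)\sqrt{2n}$ elements of $\Z_n$ have order at most $\sqrt{2n}$. So the set $B=\{s:\la s\ra\text{ is not rigid}\}$ has size at least
$$m=2n/3-\tau(n)\sqrt{2n}.$$

For each divisor $d$ of $n$ that lies in $B$, choose $k_d\notin\{0,d,-d\}$ as in Lemma \ref{rigid}(1). For the other divisors put $k_d=0$. Every element of $\Z_n$ has the form $ad$ with $a\in\Z_n^*$ and $d\mid n$, and $\la ad\ra=\la d\ra$. Hence $B=\{ad:a\in\Z_n^*,\ k_d\ne0\}$, and
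\begin{equation}\label{ties}
ad\in S\iff ak_d\in S\qquad\text{whenever }a\in\Z_n^*\text{ and }k_d\ne0.
\end{equation}

At most $n^{\tau(n)}$ lists $(k_d)_{d\mid n}$ arise in this way. Fix one, which also fixes $B$, and choose $S$ at random. Condition (\ref{ties}) requires each coin $\{s,-s\}$ with $s\in B$ to agree with a different coin, and there are at least $m/2$ of these. By Lemma \ref{coins}, the probability in the statement is at most $n^{\tau(n)}2^{-m/4}=2^{-n/6+o(n)}$.
\end{proof}

\begin{thrm}\label{sharp}
As $n\to\infty$,
\begin{enumerate}
\item if $4\nmid n$, then $\delta(n)\le2^{-n/6+o(n)}$;
\item if $4\mid n$, then $0\le\delta(n)-2^{-\lfloor n/8\rfloor}\le2^{-n/6+o(n)}$.
\end{enumerate}
In particular, $\delta(n)=O(2^{-n/8})$.
\end{thrm}

\begin{proof}
By Lemma \ref{index}, for the upper bounds we need only count the graphs $\Gamma(S)\notin\Small(n)$ for which $n$ is even and $H=\la2\ra$ is rigid. Take an automorphism $g\notin D_n$ of such a graph. After composing with an element of $D_n$, we may assume that $g$ fixes $H$ pointwise. Then $g(y)=y+c$ for some odd $y$ and some nonzero $c\in H$. For every $x\in H$ we have $y-x\in S$ if and only if $y-x+c\in S$. Thus the following event occurs:
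$$E_c:\qquad S\setminus H\text{ is a union of cosets of }\la c\ra.$$
(In the language of \cite{BDM}, $\Gamma(S)$ is a generalized wreath circulant.)

Let $c$ have order $\ell$. The odd elements form $\lceil n/4\rceil$ coins. They also form $n/(2\ell)$ cosets of $\la c\ra$. At most one of these cosets is its own negative, because the cyclic group $\Z_n/\la c\ra$ has at most one involution. So the cosets fall into $\lceil n/(4\ell)\rceil$ classes under negation, and $E_c$ has probability exactly
$$2^{\lceil n/(4\ell)\rceil-\lceil n/4\rceil}.$$
For $\ell\ge3$ this is at most $2^{1-n/6}$, so these values of $c$ contribute at most $n2^{-n/6}$ in total. If $\ell=2$, then $c=n/2$, which lies in $H$ only when $4\mid n$. In that case the probability is $2^{\lceil n/8\rceil-n/4}=2^{-\lfloor n/8\rfloor}$. This proves both upper bounds.

For the lower bound, let $4\mid n$ and $n\ge8$. Multiplication by the unit $1+n/2\ne\pm1$ fixes each even element and adds $n/2$ to each odd element. If $E_{n/2}$ occurs, this map preserves $S$, and so it is an automorphism of $\Gamma(S)$ outside $D_n$.
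\end{proof}

\end{document}
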